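\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\bbc{\mathbb{C}}
\def\bbr{\mathbb{R}}
\def\rmi{\mathrm{i}}
\def\rme{\mathrm{e}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{defn}{Definition}

\begin{document}
\title{Rogue Waves over Constant Background for a Generic\\ Nonlinear Evolution Equation of Magnetic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the pseudo-Hermitian reduction of Valchev's generalization of the Heisenberg ferromagnet equation. We show that it admits rogue waves over a constant background: smooth quasi-rational solutions that tend to the background in every direction of the $(x,t)$-plane. We find a necessary and sufficient condition on the signature for such a wave to exist among all solutions obtained by rational dressing. No restriction is placed on the number, location, order or rank of the poles. The smallest admissible algebra is $\mathfrak{su}(3,3)$ for generic coefficients and $\mathfrak{su}(2,1)$ in one exceptional case. The Heisenberg ferromagnet equation itself has no such wave for any signature.
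\end{abstract}

\section{Introduction}

The Heisenberg ferromagnet equation
\begin{equation}\label{hf}
\rmi S_t=\tfrac12[S,S_{xx}],\qquad S^2=I,
\end{equation}
is one of the basic completely integrable models \cite{FT}. Valchev \cite{V1} embedded it in the equation
\begin{equation}\label{ghf}
\rmi S_t=a[S,S_{xx}]+\frac{3a}{2}\left(S^2S_xS\right)_x+b\left[S^2,S_x\right]_x,\qquad S^3=S,
\end{equation}
for an $n\times n$ matrix $S$. It reduces to (\ref{hf}) when $S$ is invertible and $a=2$. A further extension of the cubic constraint was introduced in \cite{V3}. Up to an inessential scalar term, the Lax pair of (\ref{ghf}) is
\begin{gather*}
L=\rmi\partial_x-\lambda S,\qquad A=\rmi\partial_t+\lambda A_1+\lambda^2(aS+bS^2),\\
A_1=\rmi a[S,S_x]+\frac{3\rmi a}{2}S^2S_xS+\rmi b[S^2,S_x].
\end{gather*}
Throughout, $a$ and $b$ are real and not both zero. We impose $\E S^\dag\E=S$, where $\E$ is diagonal with entries $\pm1$, and take the background
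\[
\Sigma=\diag(I_r,0_{n-2r},-I_r),\qquad r\ge1 .
\]

In \cite{V2} solutions were derived from a dressing factor with one simple pole and a residue of rank one. A non-real pole gives a soliton-like solution. A real pole gives a quasi-rational solution whose denominator is linear in $x$ and $t$ and vanishes along a line. For a $3\times3$ reduction with $a=0$, Valchev and Yanovski \cite{VY} found quasi-rational solutions that are non-singular for certain parameters. Dressing with nilpotent factors, including double poles, was studied by Goertsches \cite{Go}. Regular rational solutions of matrix Schr\"odinger equations appear in \cite{DMH}.

Our purpose is to decide when dressing produces a solution that is regular everywhere and localized in both $x$ and $t$, that is, a rogue wave. In one space dimension rogue waves are usually built on a modulationally unstable plane wave \cite{Pe,Ba}, and those of spin chains on a spin wave \cite{RM}. Examples over zero background are known in two space dimensions \cite{Guo}. Here the background is constant, and the linearization of (\ref{ghf}) about it consists of free Schr\"odinger equations, so it has no modulational instability.

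Rogue waves nevertheless exist. For $b\neq0$ they exist exactly when $\E$ is indefinite on all three eigenspaces of $\Sigma$. For $b=0$ they exist exactly when these eigenspaces contain vectors with the signs $(+,-,+)$ or $(-,+,-)$. The sufficiency is proved by explicit formulas, and the necessity holds for all rational dressing factors. We do not know of an earlier example or criterion of this kind for (\ref{ghf}).

Section \ref{prelim} sets up rational dressing and reduces the problem to a single real pole. Section \ref{main} contains the main theorem. Its first subsection constructs the waves and its second proves the necessity of the conditions. Concluding remarks are collected in the last section.

\section{General Facts on Rational Dressing}\label{prelim}

For $j=1,0,-1$ let $V_j$ be the eigenspace of $\Sigma$ with eigenvalue $j$, let $P_j$ be the projector onto it, and let $\E_j$ be the corresponding block of $\E$. We call $V_j$ \emph{definite} if $\E_j=\pm I$ or $V_j=0$. If $\Pi$ has $n$ columns, $\Pi_j$ denotes its block of columns belonging to $V_j$. We write $p=(x,t)$ and
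\begin{gather*}
J=a\Sigma+b\Sigma^2,\qquad f_j=aj+bj^2,\\
\Theta(p,\lambda)=\lambda\Sigma x-\lambda^2Jt=\sum_j\theta_jP_j,\qquad \theta_j=j\lambda x-f_j\lambda^2t .
\end{gather*}

\begin{defn}\label{def}
A smooth solution $S$ of (\ref{ghf}) on $\bbr^2$ is a \emph{rational dressing} of $\Sigma$ if there is a matrix function $\G(p,\lambda)$ with the following properties.
\begin{enumerate}
\item For a fixed scalar polynomial $\chi$ with $\chi(0)\ne0$, the product $\chi\G$ is a polynomial in $\lambda$ of degree at most $\deg\chi$ with smooth coefficients.
\item $\G(p,0)=I$, and $\G$ is $\E$-unitary: $\G(p,\lambda^*)^\dag\E\G(p,\lambda)=\E$.
\item $\G\rme^{-\rmi\Theta}$ is annihilated by $L$ and $A$.
\end{enumerate}
A \emph{rogue wave} is a non-constant rational dressing such that
\begin{equation}\label{decay}
\|S(\cdot,t)-\Sigma\|_{L^2(\bbr)}\to0\qquad\text{as } t\to\pm\infty .
\end{equation}
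\end{defn}

This is the class of factors of \cite{V2}, with poles of any order allowed. Convergence of factors will mean convergence of the coefficients of $\chi\G$. We have $S=\G(\infty)\Sigma\G(\infty)^{-1}$. It is convenient to use $w=\G(\infty)^{-1}\G$, so that $w(\infty)=I$ and $\G=w(0)^{-1}w$. Since the Lax pair is polynomial in $\lambda$,
\begin{equation}\label{entire}
w(p)\,\rme^{-\rmi\Theta(p-p')}\,w(p')^{-1}\quad\text{is entire and invertible in }\lambda
\end{equation}
for all $p,p'$.

Let $\Lambda$ be a $q\times q$ matrix and $\theta$ a real polynomial. Define
\begin{equation}\label{Kdef}
\K[\theta](G)=\sum_{m,m'\ge0}c_{mm'}\Lambda^mG(\Lambda^\dag)^{m'},\qquad
\sum_{m,m'\ge0}c_{mm'}z^mu^{m'}=\frac{\rme^{\rmi\theta(z)-\rmi\theta(u)}-1}{\rmi(z-u)} .
\end{equation}
The next statement is Sakhnovich's generalized B\"acklund--Darboux transformation \cite{Sa}, put in pole gauge. We verify it to fix the signs. The solutions of \cite{V2} correspond to $q=1$.

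\begin{prop}\label{gbdt}
Let $\Lambda$ be invertible. Let a $q\times n$ matrix $\Pi^0$ and a Hermitian matrix $X^0$ satisfy
\begin{equation}\label{id}
\Lambda X-X\Lambda^\dag=-\rmi\Pi\E\Pi^\dag .
\end{equation}
Then (\ref{id}) also holds for
\begin{equation}\label{evol}
\Pi_j=\rme^{\rmi\theta_j(\Lambda)}\Pi^0_j,\qquad X=X^0+\sum_j\K[\theta_j]\big(\Pi^0_j\E_j\Pi_j^{0\dag}\big).
\end{equation}
Where $\det X\ne0$, the function
\begin{equation}\label{w}
w(\lambda)=I-\rmi\E\Pi^\dag X^{-1}(\lambda-\Lambda)^{-1}\Pi=I+\sum_{m\ge1}w_m\lambda^{-m}
\end{equation}
satisfies
\begin{gather}
w(u^*)^\dag\E w(z)=\E+\rmi(z-u)\Pi^\dag(u-\Lambda^\dag)^{-1}X^{-1}(z-\Lambda)^{-1}\Pi,\label{kernel}\\
(\partial w)w^{-1}=\rmi\big(w\,\partial\Theta\,w^{-1}\big)_-,\qquad\partial=\partial_x,\partial_t,\label{flow}
\end{gather}
where $(\cdot)_-$ removes the polynomial part. Moreover, $S=w(0)^{-1}\Sigma w(0)$ is a pseudo-Hermitian solution of (\ref{ghf}) with dressing factor $w(0)^{-1}w$. If $S$ is constant, then $\log|\det X|$ is affine in $x$.
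\end{prop}

\begin{proof}
Identity (\ref{id}) is preserved by (\ref{Kdef}), and (\ref{kernel}) follows from (\ref{id}) by multiplying out. From (\ref{evol}),
\begin{gather*}
\Pi_x=\rmi\Lambda\Pi\Sigma,\qquad \Pi_t=-\rmi\Lambda^2\Pi J,\\
X_x=\Pi\Sigma\E\Pi^\dag,\qquad X_t=-\Lambda\Pi J\E\Pi^\dag-\Pi J\E\Pi^\dag\Lambda^\dag .
\end{gather*}
Put $C=\E\Pi^\dag X^{-1}$ and $W=[J,w_2]-[J,w_1]w_1$. Using $\Lambda^\dag X^{-1}=X^{-1}\Lambda+\rmi X^{-1}\Pi C$, we get
\[
C_x=-\rmi\Sigma C\Lambda+\rmi[\Sigma,w_1]C,\qquad C_t=\rmi JC\Lambda^2-\rmi[J,w_1]C\Lambda-\rmi WC .
\]
Therefore
\begin{equation}\label{wxt}
w_x=-\rmi\lambda[\Sigma,w]+\rmi[\Sigma,w_1]w,\qquad w_t=\rmi\lambda^2[J,w]-\rmi\big(\lambda[J,w_1]+W\big)w,
\end{equation}
which is (\ref{flow}).

With $g=w(0)$, the function $g^{-1}w\rme^{-\rmi\Theta}$ is annihilated by $L$, and by $A$ with $-g^{-1}[J,w_1]g$ in place of $A_1$. Now $S_x=\rmi g^{-1}[\Sigma,[\Sigma,w_1]]g$, and
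\[
a(j-k)+\tfrac32aj^2k+b(j^2-k^2)=\frac{f_j-f_k}{(j-k)^2}\qquad(j\ne k).
\]
Hence $-g^{-1}[J,w_1]g=A_1$, and the compatibility condition gives (\ref{ghf}). The reduction holds because $g$ is $\E$-unitary.

Finally, $\partial_x\log|\det X|=\rmi\tr(\Sigma w_1)$. If $S$ is constant, then $[\Sigma,w_1]=0$, so $\partial_xw_1=-\rmi[\Sigma,w_2]$ and this trace does not depend on $x$.
\end{proof}

We shall use two classical facts.

\begin{itemize}
\item[(R)] \cite{AG} Every $\E$-unitary rational function with $w(\infty)=I$ has the form (\ref{w}), with $X$ Hermitian and invertible and with (\ref{id}) satisfied. One can arrange that the eigenvalues of $\Lambda$ are the poles of $w$ and that $(\Lambda,\Pi)$ is \emph{controllable}, i.e., the columns of the matrices $\Lambda^m\Pi$ span $\bbc^q$.
\item[(F)] \cite{CG} Let a matrix function $u$ be holomorphic near a circle $\Gamma$, with $\varepsilon=\sup_\Gamma|u-I|$ small. Then $u=u_+u_-$ uniquely, where $u_+^{\pm1}$ are holomorphic in the closed disc, $u_-^{\pm1}$ are holomorphic in its closed exterior, and $u_-(\infty)=I$. Moreover, $\|u_--I\|_{L^2(\Gamma)}\le C\varepsilon$.
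\end{itemize}

\begin{prop}\label{norm}
The dressing factor of a rogue wave can be chosen so that all its poles are real and $\G\to I$ as $x^2+t^2\to\infty$. In particular, $S\to\Sigma$ as $x^2+t^2\to\infty$.
\end{prop}

\begin{proof}
Put $T=S-\Sigma$ and $\varepsilon(t)=\|T(\cdot,t)\|_{L^2}$. The superscripts d and o will denote block-diagonal and off-diagonal parts. The diagonal blocks of $S^3=S$ give $(3j^2-1)T_{jj}=O(|T|^2)$ for $|T|\le1$. Hence $|T^{\rm d}|\le C|T|^2$ everywhere.

Let $Z$ consist of the roots of $\chi$ and their conjugates. Fix a compact set $\mathcal D\subset\bbc\setminus\bbr$ with non-empty interior that contains a disc about each non-real point of $Z$. For $\lambda\in\mathcal D$ and large $|t|$ consider
\[
\J^{\rm d}=I+\rmi\lambda\int_x^\infty(T\J)^{\rm d}\,dy,\qquad
\J_{jk}=-\rmi\lambda\int_{\pm\infty}^x\rme^{-\rmi\lambda(j-k)(x-y)}(T\J)_{jk}\,dy\quad(j\ne k),
\]
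with the sign chosen so that the kernel decays. We use the norm $\|\J\|_\infty+\|\J^{\rm o}\|_2$. Since $(T\J)^{\rm d}=T^{\rm d}\J^{\rm d}+(T^{\rm o}\J^{\rm o})^{\rm d}$, Young's inequality shows that the integral operator has norm $O(\varepsilon)$. So there is a solution with $\sup_x|\J-I|\le C\varepsilon$. It tends to $I$ as $x\to+\infty$ and to a block-diagonal matrix as $x\to-\infty$.

Both $\J$ and $\G$ solve $\rmi\G_x=\lambda(S\G-\G\Sigma)$. Thus
\[
\G=\J\rme^{-\rmi\lambda\Sigma x}h(t,\lambda)\rme^{\rmi\lambda\Sigma x}.
\]
For real $\lambda\notin Z$, Gronwall's inequality gives $|\G|\le C\exp(C|x|^{1/2})$. Interpolation at finitely many real points extends a bound of this form to all $\lambda\notin Z$. An off-diagonal block of $h$ would make $\G$ grow exponentially, so $h$ is block-diagonal and $\G=\J h$. Therefore, for large $|t|$, the factor $\G$ has block-diagonal limits $h_+=h$ and $h_-$ as $x\to\pm\infty$. These limits are rational, $\E$-unitary and equal to $I$ at $\lambda=0$.

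Fix one large $t_0$. The function $\G h_\pm(t_0)^{-1}$ is again a dressing factor of $S$. Its normalized form $w$ tends to $I$ at the points $p=(x,t_0)$ as $x\to\pm\infty$. Let $\Gamma$ surround $Z$. By (\ref{entire}), $w(p+p')$ is the factor $u_-$ of
\[
u=\rme^{-\rmi\Theta(p')}w(p)\rme^{\rmi\Theta(p')} .
\]
By (F), $w(p+p')\to I$ uniformly for bounded $p'$. So the limits $h_\pm$ exist for every $t$, do not depend on $t$, and are attained locally uniformly in $t$.

Replace $\G$ by $\G h_+^{-1}$. Then $\G=\J$ on $\mathcal D\setminus Z$ for large $|t|$, so $\G\to I$ uniformly in $x$ as $|t|\to\infty$. This forces $h_-=I$ and proves the convergence. Since $\J$ is bounded on $\mathcal D$, the factor has no non-real poles for large $|t|$. By (\ref{entire}) it has none for any $t$.
\end{proof}

The next proposition separates one pole from the others.

\begin{prop}\label{local}
Suppose a rogue wave exists. Then there are data as in Proposition \ref{gbdt} with $q\ge1$, $\Lambda=\mu+N$, $\mu\in\bbr$, $N$ nilpotent and $(N,\Pi^0)$ controllable, that have the following properties. The matrix $X$ is invertible on the exterior $\Omega$ of a disc in $\bbr^2$, and the function (\ref{w}) tends to $I$ as $x^2+t^2\to\infty$.
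\end{prop}

\begin{proof}
Take the factor of Proposition \ref{norm}. Since $S$ is not constant, $w$ has a real pole $\mu$, and by (\ref{entire}) it has this pole at every $p$. For $p$ in the exterior $\Omega$ of a large disc, apply (F) to $w$ on a small circle centered at $\mu$. Denote the factor $u_-$ by $w^\mu$.

The functions $(w^\mu)^{\pm1}$ are rational with the single pole $\mu$. The factor $w^\mu$ is bounded on $\Omega$ and tends to $I$ at infinity. It is $\E$-unitary by the uniqueness in (F), and it inherits (\ref{entire}).

Apply (R) at a point $p_0\in\Omega$ and evolve the data by (\ref{evol}). The pair $(N,\Pi)$ stays controllable, because each $\rme^{\rmi\theta_j(\Lambda)}$ is an invertible polynomial in $N$. Let $\Omega'$ be the component of $\Omega\cap\{\det X\ne0\}$ that contains $p_0$. On $\Omega'$ the function (\ref{w}) satisfies (\ref{entire}) by (\ref{wxt}), so it equals $w^\mu$ by Liouville's theorem.

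By (\ref{kernel}), $w^\mu$ determines the matrices $\Pi^\dag(N^\dag)^mX^{-1}N^{m'}\Pi$. Controllability then bounds $X^{-1}$ on bounded subsets of $\Omega'$. Hence $\Omega'$ is closed in $\Omega$, and $\Omega'=\Omega$.
\end{proof}

\section{Rogue Wave Solutions}\label{main}

Our main result is the following criterion.

\begin{theo}\label{crit}
Equation (\ref{ghf}) has a rogue wave if and only if one of the following conditions holds:
\begin{itemize}
\item[(i)] $b\ne0$, and none of $V_1,V_0,V_{-1}$ is definite;
\item[(ii)] $b=0$, and there are vectors $v_j\in V_j$ such that the numbers $v_1^\dag\E v_1$, $-v_0^\dag\E v_0$ and $v_{-1}^\dag\E v_{-1}$ are non-zero and have the same sign.
\end{itemize}
\end{theo}

The smallest algebras allowed by (i) and (ii) are $\mathfrak{su}(3,3)$ and $\mathfrak{su}(2,1)$, respectively. In particular, none of the solutions in \cite{VY}, where $n=3$ and $b\neq0$, is a rogue wave.

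\subsection{Construction of the Waves}

In this subsection $\mu\ne0$ is real, $\gamma>0$ and $\xi=x-2a\mu t$. In case (i) one simple pole of rank two is enough.

\begin{theo}\label{ex1}
Assume (i). Choose null vectors $u_j,v_j\in V_j$ with $u_j^\dag\E v_j=1$. With $\omega=\rme^{2\pi\rmi/3}$, put
\begin{gather*}
\Pi=\sum_j\rme^{\rmi\theta_j(\mu)}\begin{pmatrix}u_j^\dag\\ \omega^jv_j^\dag\end{pmatrix},\qquad
X=\begin{pmatrix}\gamma&2b\mu t-\rmi\sqrt3\,\xi\\ 2b\mu t+\rmi\sqrt3\,\xi&-\gamma\end{pmatrix},\\
\varrho^2=\gamma^2+3\xi^2+4b^2\mu^2t^2 .
\end{gather*}
Then
\[
S=\left(I-\frac{\rmi\E\Pi^\dag X\Pi}{\mu\varrho^2}\right)\Sigma\left(I+\frac{\rmi\E\Pi^\dag X\Pi}{\mu\varrho^2}\right)
\]
is a rogue wave. It satisfies $S-\Sigma=O(1/\varrho)$ and $\|S(\cdot,t)-\Sigma\|_{L^2}=O(|t|^{-1/2})$.
\end{theo}

\begin{proof}
Take $\Lambda=\mu I_2$. We have
\[
\Pi_j\E_j\Pi_j^\dag=\begin{pmatrix}0&\omega^{-j}\\ \omega^j&0\end{pmatrix}.
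\]
These three matrices add up to zero, so (\ref{id}) holds for any Hermitian $X$. Choose $X^0=\diag(\gamma,-\gamma)$. Formula (\ref{evol}) gives the stated $X$, because
\[
\sum_j\omega^j(jx-2\mu f_jt)=2b\mu t+\rmi\sqrt3\,\xi .
\]
Since $X^2=\varrho^2I$, the matrix $X$ is invertible everywhere and $\|X^{-1}\|=1/\varrho$. Proposition \ref{gbdt} gives the formula for $S$ and shows that $S$ is not constant. Finally, $\int\varrho^{-2}dx=O(1/|t|)$ because $b\ne0$.
\end{proof}

In case (ii) we use a double pole.

\begin{theo}\label{ex2}
Assume (ii). After replacing $\E$ by $-\E$ if necessary, normalize $v_j^\dag\E v_j=2,-3,1$ for $j=1,0,-1$. Put $(\beta_1,\beta_0,\beta_{-1})=(3\gamma,4\gamma,6\gamma)$ and
\begin{gather*}
\Lambda=\begin{pmatrix}\mu&0\\1&\mu\end{pmatrix},\qquad
\Pi=\sum_j\rme^{\rmi\theta_j(\mu)}\begin{pmatrix}1\\ \beta_j+\rmi j\xi\end{pmatrix}v_j^\dag,\\
X=\begin{pmatrix}\xi&-at-3\rmi(\gamma^2+\xi^2/2)\\ -at+3\rmi(\gamma^2+\xi^2/2)&\xi^3/3-18\gamma^2\xi\end{pmatrix}.
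\end{gather*}
Then
\[
\varrho^4:=-\det X=a^2t^2+\tfrac{23}{12}\xi^4+27\gamma^2\xi^2+9\gamma^4>0,
\]
and $S=g^{-1}\Sigma g$ with $g=I+\rmi\E\Pi^\dag X^{-1}\Lambda^{-1}\Pi$ is a rogue wave. It satisfies $S-\Sigma=O(1/\varrho)$ and $\|S(\cdot,t)-\Sigma\|_{L^2}=O(|t|^{-1/4})$.
\end{theo}

\begin{proof}
Direct calculation gives
\[
\Pi\E\Pi^\dag=\begin{pmatrix}0&-\rmi\xi\\ \rmi\xi&6\gamma^2+3\xi^2\end{pmatrix},\qquad
\Pi\Sigma\E\Pi^\dag=\begin{pmatrix}1&-3\rmi\xi\\ 3\rmi\xi&\xi^2-18\gamma^2\end{pmatrix}.
\]
Hence (\ref{id}) holds, $X_x=\Pi\Sigma\E\Pi^\dag$ and $X_t=-a(\Lambda X_x+X_x\Lambda^\dag)$. So $\Pi$ and $X$ have the form (\ref{evol}).

Let $D=\diag(1,\varrho)$. The matrices $D^{-1}\Pi$ and $\varrho^{-1}D^{-1}XD^{-1}$ are bounded uniformly in $p$ and $\gamma$, and the second has determinant $-1$. Thus $\|DX^{-1}D\|\le C/\varrho$. As $D^{-1}\Lambda^{-1}D$ is bounded in $p$, we obtain $g-I=O(1/\varrho)$. We have $a\neq0$, so $\int\varrho^{-2}dx=O(|t|^{-1/2})$. By Proposition \ref{gbdt}, $S$ is not constant.
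\end{proof}

Any number of these waves can be superposed without creating singularities.

\begin{theo}\label{multi}
Assume (i) or (ii), and fix distinct non-zero real numbers $\mu_1,\dots,\mu_K$. For all large $\gamma$ and all points $p_1,\dots,p_K\in\bbr^2$ there is a rogue wave $S$ such that
\[
|S-\Sigma|\le C\max_\nu\varrho_\nu^{-1},\qquad |S-S_\nu|\le C\max_{\nu'\ne\nu}\varrho_{\nu'}^{-1}.
\]
Here $S_\nu$ and $\varrho_\nu$ are given by Theorem \ref{ex1} or \ref{ex2} with $\mu=\mu_\nu$ and are translated to $p_\nu$. The constant $C$ does not depend on $\gamma$ or on the points $p_\nu$.
\end{theo}

\begin{proof}
Let $\Lambda$ be the direct sum of the matrices $\Lambda^{(\nu)}$ of the individual waves, and stack their matrices $\Pi^{(\nu)}$. Take the $X^{(\nu)}$ as the diagonal blocks of $X$. Since the $\mu_\nu$ are distinct, (\ref{id}) determines the other blocks uniquely. By this uniqueness $X$ is Hermitian and has the form (\ref{evol}).

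Let $D$ be the direct sum of the matrices $D^{(\nu)}$, where $D^{(\nu)}=I_2$ in case (i). For $\gamma\ge1$ the matrices $D^{-1}\Pi$ and $D^{-1}\Lambda^{\pm1}D$ are uniformly bounded. By (\ref{id}), so are the off-diagonal blocks of $\tilde X=D^{-1}XD^{-1}$. The diagonal blocks of $\tilde X$ have inverses of norm at most $C/\varrho_\nu\le C/\gamma$.

For large $\gamma$ the Neumann series therefore inverts $\tilde X$ on all of $\bbr^2$, and $\|\tilde X^{-1}\|\le C\max_\nu\varrho_\nu^{-1}$. This gives the first estimate and (\ref{decay}). Taking the Schur complement of the blocks $\nu'\ne\nu$ gives the second estimate. Finally, $\det X\sim\prod_\nu\det X^{(\nu)}$ as $x\to\infty$, so $S$ is not constant.
\end{proof}

\subsection{Necessity of the Conditions}

Suppose a rogue wave exists, and take the data of Proposition \ref{local}. Since $\Omega$ is connected, the signature $\sig X$ (the number of positive minus the number of negative eigenvalues) is constant on $\Omega$.

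We first simplify the phases. Subtracting the constants $\theta_j(\mu)$ leaves $X$ unchanged and conjugates $w$ by a diagonal unitary matrix. By (\ref{id}), subtracting a common real polynomial $\theta$ from all $\theta_j$ replaces $\Pi$ and $X$ by $\rme^{-\rmi\theta(\Lambda)}\Pi$ and $\rme^{-\rmi\theta(\Lambda)}X\rme^{\rmi\theta(\Lambda^\dag)}$. This leaves $w$ unchanged. So, for an index $k$ of our choice, we may use (\ref{Kdef})--(\ref{flow}) with $N$ in place of $\Lambda$, with $z=\lambda-\mu$ in place of $\lambda$, and with
\begin{equation}\label{theta}
\theta_j=z\big[(j-k)x-2\mu(f_j-f_k)t\big]-z^2(f_j-f_k)t .
\end{equation}
Now $\Pi$ and $X$ are polynomials in $x$ and $t$. The coefficients $w_m$ of $z^{-m}$ in $w$ are rational functions that vanish at infinity, and $w_1=-\rmi\E M$ with $M=\Pi^\dag X^{-1}\Pi$.

We shall use a consequence of (\ref{Kdef}). Let $\theta^{(s)}$ be real quadratic polynomials with $\theta^{(s)}(z/s)\to\kappa z$ as $|s|\to\infty$, where $\kappa\ne0$. Then
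\begin{equation}\label{gram}
\begin{gathered}
\K[\theta^{(s)}]\big(\Pi_j\E_j\Pi_j^\dag\big)=sB_s(H_s\otimes\E_j)B_s^\dag,\\
B_s=\big(\Pi_j,\,sN\Pi_j,\,\dots,\,(sN)^{q-1}\Pi_j\big),\qquad
(H_s)_{mm'}\to\int_0^\kappa\frac{(\rmi y)^m(-\rmi y)^{m'}}{m!\,m'!}\,dy .
\end{gathered}
\end{equation}
The limit of $H_s$ is definite and has the sign of $\kappa$.

\begin{prop}\label{mono}
There is no direction $e\in\bbr^2\setminus\{0\}$ such that $\theta_j(e,z)=\kappa_jz+\beta_jz^2$ and, for each $j$ with $V_j\neq0$, either $\kappa_j=\beta_j=0$ or $\kappa_j\E_j>0$.
\end{prop}

\begin{proof}
Suppose there is one. Call $j$ passive in the first case and active in the second. Consider a line $p_0+se$ contained in $\Omega$, and put $X_0=X(p_0)$. Let $U$ be the span of the columns of all $N^m\Pi_j(p_0)$ with $j$ active, and let $B:U\to\bbc^q$ be the inclusion. By (\ref{evol}) and (\ref{gram}),
\[
X(p_0+se)=X_0+BY(s)B^\dag,\qquad Y(s)/s\ge c>0\quad\text{for large }|s| .
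\]
Put $Q=B^\dag X_0^{-1}B$. Computing the signature of
$\left(\begin{smallmatrix}X_0&B\\ B^\dag&-Y^{-1}\end{smallmatrix}\right)$
by its two Schur complements gives
\[
\sig X-\sig Y=\sig X_0-\sig(Y^{-1}+Q).
\]
As $\sig X=\sig X_0$, the matrix $Y^{-1}+Q$ is positive for $s\to+\infty$ and negative for $s\to-\infty$. Since $Y^{-1}\to0$, we get $Q=0$. Consequently
\[
X^{-1}=X_0^{-1}-X_0^{-1}BY(s)B^\dag X_0^{-1}.
\]

The passive columns $\Pi'$ are constant along the line, and $\Pi'^\dag X^{-1}\Pi'\to0$. This forces $\Pi'^\dag X_0^{-1}B=0$ and $\Pi'^\dag X_0^{-1}\Pi'=0$. The active columns lie in $U$, so $M(p_0)=0$.

The admissible points $p_0$ fill an open set, hence $w_1\equiv0$. The $x$-equation in (\ref{flow}) becomes $\partial_xw_m=-\rmi[\Sigma,w_{m+1}]$. If $w_m\equiv0$, then $w_{m+1}$ is block-diagonal. It is then independent of $x$, and so vanishes. Thus $w=I$, which contradicts (\ref{kernel}) and controllability.
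\end{proof}

Now let $b\ne0$ and let $V_l$ be definite. From here on $j$ and $k$ denote the other two indices. Take $\xi=(j-k)x-2\mu(f_j-f_k)t$ and $t$ as coordinates. Then (\ref{theta}) reads
\begin{equation}\label{three}
\theta_j=z\xi+\beta z^2t,\qquad\theta_k=0,\qquad\theta_l=z(\alpha\xi+\kappa t)+\beta'z^2t,
\end{equation}
where $\beta=f_k-f_j$, $\beta'=f_k-f_l$ and
\[
\alpha=\frac{l-k}{j-k}\ne0,1,\qquad\kappa=-2\mu b(l-k)(l-j)\ne0 .
\]
If $\beta=0$, one of the two directions along the lines $\xi={\rm const}$ contradicts Proposition \ref{mono}. The remaining case is the main one.

\begin{prop}\label{para}
Data with phases (\ref{three}), $\beta\ne0$ and $V_l$ definite cannot have the properties stated in Proposition \ref{local}.
\end{prop}

\begin{proof}
We study the data along the parabolas $(R\xi,R^2t)$ as $R\to\pm\infty$. We shall see that $V_l$ drops out of the limit, and that the limit has a singularity which lower order terms cannot remove.

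\emph{Step 1: decay rates.} For a rational function $\varphi$, let $\wt\varphi$ be the least integer $d$ such that $\varphi(R\xi,R^2t)=O(R^d)$ for generic $(\xi,t)$. The operators $\partial_\xi$ and $\partial_t$ lower the weight by at least $1$ and $2$. If $\wt\varphi\ne0$, Euler's identity for the leading part of $\varphi$ gives
\begin{equation}\label{euler}
\wt\varphi\le\max(\wt\varphi_\xi+1,\ \wt\varphi_t+2).
\end{equation}
We know that $\wt w_m\le-1$, and we claim that $\wt w_m\le-m$.

Let $\Xi=P_j+\alpha P_l$. For $P=P_j$ or $P=P_l$ write $\rho=wPw^{-1}=P+\sum_{m\ge1}\rho_mz^{-m}$, so that $\rho_1=[w_1,P]$. Equation (\ref{flow}) and the identity $\rho^2=\rho$ give
\begin{gather*}
[\Xi,\rho_{m+1}]=\rmi\partial_\xi\rho_m-[[w_1,\Xi],\rho_m],\\
\rho_{m+1}-P\rho_{m+1}-\rho_{m+1}P=\sum_{i=1}^m\rho_i\rho_{m+1-i}.
\end{gather*}
The first relation determines the off-diagonal blocks of $\rho_{m+1}$, and the second its diagonal blocks. By induction, $\wt\rho_m\le-m$. If $\wt\rho_1\le-2$, the same induction gives $\wt\rho_m\le-m-1$.

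Marking the choice of $P$ by a superscript, we write (\ref{flow}) as
\begin{equation}\label{rhoflow}
\begin{aligned}
w_\xi w^{-1}&=\rmi\sum_{m\ge1}z^{-m}\big(\rho^j_{m+1}+\alpha\rho^l_{m+1}\big),\\
w_tw^{-1}&=\rmi\sum_{m\ge1}z^{-m}\big(\kappa\rho^l_{m+1}+\beta\rho^j_{m+2}+\beta'\rho^l_{m+2}\big).
\end{aligned}
\end{equation}
Since $\wt\partial_tw_1\le-3$, the coefficient of $z^{-1}$ in the second line shows that $\wt\rho_2^l\le-3$. Put $P'=I-P_l$ and $\psi=P'MP_l$. Then
\[
P'\rho^l_2P'=P'(\rho_1^l)^2P'=\E\psi\E\psi^\dag .
\]
As $V_l$ is definite, $2\wt\psi\le-3$. Weights are integers, so $\wt\psi\le-2$ and hence $\wt\rho_1^l\le-2$.

The coefficients of $z^{-m}$ in (\ref{rhoflow}) therefore have weights at most $-m-1$ and $-m-2$. By induction on $m$, the same bounds hold for $\partial_\xi w_m$ and $\partial_tw_m$, and (\ref{euler}) gives $\wt w_m\le-m$.

\emph{Step 2: rescaling.} Choose a Jordan basis for $N$ and take it as the standard basis. A basis vector has depth $m$ if it equals $N^m$ applied to the head of its chain. Let $D$ multiply the vectors of depth $m$ by $R^m$, so that $D^{-1}ND=N/R$. Put
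\[
\Pi_R=D^{-1}\Pi(R\xi,R^2t),\qquad X_R=R^{-1}D^{-1}X(R\xi,R^2t)D^{-1}.
\]
The data $(N,\Pi_R,X_R)$ satisfy (\ref{id}) and produce the function $I+\sum_mR^mw_m(R\xi,R^2t)z^{-m}$. By Step 1 its coefficients are bounded for generic $(\xi,t)$.

Let $\hat\Pi$ be obtained from $\Pi^0$ by setting the rows of positive depth to zero. Then
\[
\Pi_{R,j}\to\Pi_j^\infty=\rme^{\rmi\theta_j(N)}\hat\Pi_j,\qquad\Pi_{R,k}\to\hat\Pi_k .
\]
These two limits already form a controllable pair with $N$. Otherwise some $y\ne0$ with $N^\dag y=0$ would satisfy $\Pi_j^{0\dag}y=0$ and $\Pi_k^{0\dag}y=0$. By (\ref{id}) we would have $y^\dag\Pi_l^0\E_l\Pi_l^{0\dag}y=0$, hence $\Pi^{0\dag}y=0$. This contradicts the controllability of $(N,\Pi^0)$.

It now follows from (\ref{kernel}) that \emph{$X_R^{-1}$ is bounded as $R\to\pm\infty$ for generic $(\xi,t)$.}

\emph{Step 3: the definite eigenspace drops out.} Let $t\ne0$. By (\ref{evol}), and by (\ref{gram}) with $s=R^2$,
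\begin{equation}\label{split}
X_R=X^\infty+O(1/R)+R\,B(R)\,\tilde H_R\,B(R)^\dag,\qquad X^\infty=\K[\theta_j](G),
\end{equation}
where $G=\hat\Pi_j\E_j\hat\Pi_j^\dag$. Here $B(R)=D^{-1}B_{R^2}$ is built from $\Pi^0_l$. It is a Laurent polynomial in $R$ that does not depend on $(\xi,t)$. The matrix $\tilde H_R$ tends to a definite matrix of sign $\epsilon\sgn t$, where $\epsilon$ is the sign of $\kappa\E_l$. If $V_l=0$, the last term in (\ref{split}) is absent, and we put $d=0$ below.

The Smith form of $B$ at $R=\infty$ is
\[
B=T_1\diag(\Delta_1,\Delta_2)T_2 .
\]
The matrices $T_1,T_2$ are rational in $R$, and regular and invertible at $R=\infty$. The block $\Delta_1$ is a diagonal $d\times d$ matrix of non-negative powers of $R$, and $\Delta_2=O(1/R)$.

Multiply $T_1^{-1}X_R(T_1^{-1})^\dag$ on both sides by $\diag(|R|^{-1/2}\Delta_1^{-1},I)$. As $R\to\pm\infty$, the result tends to $\diag(\pm H',C')$. The block $H'$ is definite of sign $\epsilon\sgn t$. The block $C'$ is the lower diagonal block of $T_1(\infty)^{-1}X^\infty(T_1(\infty)^{-1})^\dag$, and it is the same for both signs of $R$.

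This congruence does not change the lower diagonal block of the inverse matrix. That block is bounded for generic $(\xi,t)$ by Step 2, and it is the inverse of a Schur complement tending to $C'$. So $C'$ is invertible for generic $(\xi,t)$, and for large $|R|$
\[
\sig X(R\xi,R^2t)=\sgn R\cdot\sig X_R=\epsilon d\sgn t+\sgn R\cdot\sig C' .
\]
The left side is a constant. Averaging over the two signs of $R$ shows that this constant equals $\epsilon d\sgn t$ for both signs of $t$. Hence $d=0$ and $B=O(1/R)$. We conclude that
\begin{equation}\label{limit}
X_R=X^\infty+O(1/R)\quad\text{whenever }t\ne0,\qquad\det X^\infty\not\equiv0 .
\end{equation}

\emph{Step 4: the structure of $X^\infty$.} Let $F_m$ be the span of the heads of the chains of length greater than $m$, so that $F_0\supset F_1\supset\cdots$. For $y\in\bbc^q$ let $y_m\in F_m$ be the part of depth zero of $(N^\dag)^my$. This identifies $\bbc^q$ with $\bigoplus_mF_m$, and
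\[
y^\dag X^\infty y=\sum_{m,m'}c_{mm'}(\xi,t)\,y_m^\dag Gy_{m'},
\]
where $c_{mm'}$ are the coefficients (\ref{Kdef}) for $\theta_j$.

The form $G$ is non-degenerate on every $F_m$. Indeed, suppose $0\neq v\in F_m$ is $G$-orthogonal to $F_m$. On the $(m+1)$-dimensional space of vectors $y=(s_0v,\dots,s_mv,0,\dots)$, the equation $X^\infty y=0$ imposes at most $m$ linear conditions. Then $\det X^\infty\equiv0$, contrary to (\ref{limit}).

So $F_0$ has a basis $\{b_i\}$ adapted to the flag with $b_i^\dag Gb_{i'}=\pm\delta_{ii'}$. Write $y_m=\sum_iy^{(i)}_mb_i$. In these coordinates $X^\infty$ is a direct sum of blocks $\pm K$, where
\[
K=(c_{mm'})_{0\le m,m'<n'}
\]
and the size $n'\ge1$ depends on $i$.

Each block is singular at some real point $(\xi_0,1)$. Indeed, $c_{mm'}$ is quasi-homogeneous of weight $m+m'+1$, so $K(\xi,1)$ is congruent to $\xi K(1,\xi^{-2})$. The matrix $K(1,0)$ is the positive definite Gram matrix in (\ref{gram}). Hence $K(\xi,1)$ passes from negative to positive definite as $\xi$ increases.

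Let $\pi$ be the column of the first $n'$ Taylor coefficients of $\rme^{\rmi\theta_j(z)}$. We claim that \emph{$\pi^\dag$ is injective on $\ker K$ when $t\ne0$.} Let $N_0$ be the lower shift of size $n'$, let $e_0$ be the first basis vector, and put $E=\diag(\frac12,\frac32,\dots,n'-\frac12)$. Formula (\ref{Kdef}) and quasi-homogeneity give
\begin{gather}
N_0K-KN_0^\dag=-\rmi(\pi\pi^\dag-e_0e_0^\dag),\label{K1}\\
EK+KE=\xi K_\xi+2tK_t=\xi\pi\pi^\dag+2\beta t(N_0\pi\pi^\dag+\pi\pi^\dag N_0^\dag).\label{K2}
\end{gather}
Suppose $y\ne0$, $Ky=0$ and $\pi^\dag y=0$. Evaluating the form (\ref{K1}) at $y$ gives $e_0^\dag y=0$. Hence $y'=N_0^\dag y\ne0$, and (\ref{K1}) gives $Ky'=0$. Multiplying (\ref{K2}) by $y'^\dag$ on the left and by $y$ on the right gives $2\beta t|\pi^\dag y'|^2=0$. Thus $y'$ has the same three properties as $y$. Iteration contradicts the nilpotency of $N_0$, and the claim is proved.

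\emph{Step 5: the contradiction.} Fix a real point $(\xi_0,1)$ at which $\mathcal N=\ker X^\infty\ne0$. We have
\[
\Pi_j^{\infty\dag}y=\sum_i\big(\pi^\dag y^{(i)}\big)\,\hat\Pi_j^\dag b_i .
\]
The vectors $\hat\Pi_j^\dag b_i$ are independent, since their Gram matrix with respect to $\E_j$ is $\diag(\pm1)$. By Step 4, $\Pi_j^{\infty\dag}$ is injective on $\mathcal N$.

For large $R$ the point $(R\xi_0,R^2)$ lies in $\Omega$, so $X_R$ is invertible. By (\ref{limit}), block inversion with respect to $\mathcal N\oplus\mathcal N^\perp$ gives
\[
X_R^{-1}=L_R\sigma_R^{-1}L_R^\dag+O(1).
\]
Here $L_R$ tends to the inclusion of $\mathcal N$, and the Schur complement $\sigma_R$ is $O(1/R)$. Therefore $\|\Pi_{R,j}^\dag X_R^{-1}\Pi_{R,j}\|\ge cR$ with $c>0$. But this matrix equals $R$ times a diagonal block of $M(R\xi_0,R^2)$, and $M$ vanishes at infinity. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
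Sufficiency follows from Theorems \ref{ex1} and \ref{ex2}. Suppose that neither (i) nor (ii) holds and that a rogue wave exists.

If $V_0=0$, then $S^2=I$, and $b$ affects neither the equation nor the dressing factor. In that case we set $b=1$.

If $b\ne0$, some $V_l$ is definite. Proposition \ref{mono} (for $\beta=0$) or Proposition \ref{para} (for $\beta\ne0$) gives a contradiction.

Let $b=0$ and $V_0\ne0$. If $V_0$ is indefinite, the failure of (ii) means that $V_1$ and $V_{-1}$ are definite of opposite signs, and we take $k=0$. If $V_0$ is definite, it means that $V_i$ is definite of the same sign as $V_0$ for some $i=\pm1$, and we take $k=-i$. In both cases the two matrices $(j-k)\E_j$, $j\ne k$, are definite of one sign. By (\ref{theta}), one of the directions $e=(\pm1,0)$ contradicts Proposition \ref{mono}.
\end{proof}

The case $V_0=0$, $a=2$ is of independent interest, so we record it separately.

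\begin{theo}
For every signature $\E$, the only rational dressing of $\Sigma=\diag(I_r,-I_r)$ that solves the Heisenberg ferromagnet equation (\ref{hf}) and satisfies (\ref{decay}) is $S=\Sigma$.
\end{theo}

\begin{proof}
Conditions (i) and (ii) of Theorem \ref{crit} both require $V_0\neq0$.
\end{proof}

\section{Conclusion}

We have determined all coefficients and signatures for which rational dressing of the constant background produces a rogue wave of (\ref{ghf}). In every such case we have given explicit waves and their superpositions with any number of poles and prescribed centers. The phenomenon needs all three eigenvalues of $S$, so it distinguishes the generalized equation from the Heisenberg ferromagnet equation.

The examples also show that under (i) or (ii) the background is nonlinearly unstable, although the linearized flow is unitary in $L^2$. At a large negative time a rogue wave is arbitrarily close to $\Sigma$ in $L^2\cap L^\infty$, and later it departs from $\Sigma$ by a fixed amount.

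The necessity part concerns rational dressings that decay in the sense of (\ref{decay}). We have not treated solutions outside this class, nor decay that is only uniform in $x$. It would also be natural to look for a similar criterion for the orthogonal and symplectic reductions of \cite{V1} and for the equation of \cite{V3}.

\end{document}
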